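\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\s}{\mathbf s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\sm}{\setminus}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\ct}[1]{\langle #1\rangle}

\begin{document}
\title{Quantum $q$-Opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize $q$-opers for all simple Lie algebras and in the toroidal case. We complete a degenerate vertex operator of the deformed $W$-algebra to a field with values in a simple module over the quantum loop algebra. We prove that this field obeys the $q$-oper equation in Drinfeld--Sokolov form, with currents of the $W$-algebra as coefficients. This is a difference analogue of the Belavin--Polyakov--Zamolodchikov equation. At the critical level it becomes a classical $q$-oper, which for vertex functions is the one attached to a solution of the Bethe equations.
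\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: $q$-opers away from the critical level}

\subsection{Opers and Conformal Blocks}
The simplest degenerate field of the Virasoro algebra obeys an operator equation $\partial^2\Phi=\mathrm{const}\cdot\no{T\Phi}$, where $T$ is the stress tensor. Inside a correlator this is the Belavin--Polyakov--Zamolodchikov (BPZ) equation. At infinite central charge $T$ turns into a function and the equation turns into an oper. In the opposite direction, Bauer, Di Francesco, Itzykson and Zuber \cite{BDIZ} obtained higher null vectors by writing an oper in matrix form and replacing its coefficient by Virasoro generators. Equations of this kind link the quantum Langlands correspondence to the description of Gaudin spectra by opers.

\subsection{The Difference Case}
Both ends of this link have been deformed. Aganagic, Frenkel and Okounkov \cite{AFO} related conformal blocks of the deformed $W$-algebras of \cite{FR} to vertex functions of quiver varieties and to the qKZ equations. At the critical level, solutions of the Bethe equations correspond to twisted Miura $q$-opers \cite{KSZ,FKSZ}. Koroteev and Zeitlin \cite{KZ} extended the latter correspondence to toroidal algebras. In \cite[\S1.3.3]{KZ} they ask for the missing link: the difference analogues of the BPZ equations, and their relation to the equations obtained from $q$-opers by Drinfeld--Sokolov reduction.

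For linear quivers, an answer is given by the quantum TQ equations of Jeong, Lee and Nekrasov \cite{JLN,JL}. The results known to us in other types concern the critical level. There a $q$-oper can be brought to the form \cite{SS}
\begin{equation}\label{DS}
\Psi(qz)=\prod_i\big(e^{T_i(z)e_i}s_i\big)\,\Psi(z),
\end{equation}
where the product is ordered as in a Coxeter element. Francone and Leclerc \cite{FL} and Zeitlin \cite{Z} identified the coordinates $T_i$ with $q$-characters. For gauge-theoretic and toroidal results in this limit see \cite{NPS,GN}.

\subsection{Results of this paper}
We deform \eqref{DS} to an exact operator identity. As in \cite{KZ}, $q$ is the step of the oper. The second parameter is $t=\tau^2$, and the critical level is $t=1$. The parameters are generic.

\begin{Thm}\label{intro}
Let $\g$ be a simple Lie algebra, or any of the Kac--Moody algebras of Section~\ref{data}, which cover the toroidal case. Let $U$ be a simple highest weight module over the quantum loop algebra $U_\tau(L\g)$ whose Drinfeld polynomials have their roots in $\tau^\Z$. There is an explicit $U$-valued field $F(z)$, whose highest component is a degenerate vertex operator, such that
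\[
F(qz)=\Big(\prod_i\cA_i\Big)F(z),\qquad
\cA_iF=\sum_{k\ge0}e_i^{(k)}\big[\s_iD_i\,\no{T_i^kF}\big].
\]
Here the $T_i$ are currents of the deformed $W$-algebra, $e_i^{(k)}$ are divided powers, $\s_i$ is Lusztig's braid operator, and $D_i$ is a multiplication operator which carries the twist. As $t\to1$ this equation tends to a $q$-oper in Drinfeld--Sokolov form.
\end{Thm}

The precise statements are Theorems~\ref{main} and~\ref{limit}. They answer the question of \cite{KZ} at the level of operators, and hence inside every correlator. The quantum oper acts in a module over the quantum loop algebra, so in type $E_8$ its smallest nontrivial rank is $249$ rather than $248$. As for ordinary $W$-algebras, the equation relates a conformal block to blocks with descendants. We do not eliminate the descendants, and we do not claim closed scalar equations in general.

\subsection{Structure of the paper}
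Section~\ref{S2} sets up free fields and Section~\ref{S3} gives a shuffle model of $U$. In Section~\ref{S4} we construct $F$ and $T_i$ by a recursion on height functions, which plays the role of the Miura transformation. Section~\ref{S5} contains an interpolation formula in rank one, from which we deduce the oper equation in Section~\ref{S6}. Section~\ref{S7} treats the critical level and Section~\ref{S8} the toroidal case.

\section{Free fields}\label{S2}

\subsection{Root data and notations}\label{data}
Let $\g$ have generalized Cartan matrix $(a_{ij})_{i,j\in\Gamma}$, with $d_ia_{ij}=d_ja_{ji}$ for positive integers $d_i$. Write $i\sim j$ if $a_{ij}<0$. We assume that the resulting graph is connected, locally finite and bipartite, and we fix signs $\epsilon_i$ with $\epsilon_i=-\epsilon_j$ for $i\sim j$.

Let a free abelian group $\Pi$ act freely on $\Gamma$ with finitely many orbits, preserving $a_{ij}$ and $d_i$. Fix a character $\gamma\mapsto p^\gamma$ of $\Pi$. For finite $\Gamma$ the group $\Pi$ is trivial. The toroidal case of \cite{KZ} is $\Gamma=A_\infty$ with $\Pi$ a group of translations. Any quiver with generic edge masses is included by passing to its maximal abelian cover.

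We assume that $|\tau|\ne1$ and that $\tau^aq^{b/2}p^\gamma\neq1$ for integers $a,b$ and $\gamma\in\Pi$ not all zero. Put $\tau_i=\tau^{d_i}$, $t_i=\tau_i^2$, $\tau_{ij}=\tau_i^{-a_{ij}}=\tau_{ji}$, and
\begin{equation}\label{zeta}
\zeta_i(x)=\frac{\tau_i^{-1}-\tau_ix}{1-x},\qquad\text{so that}\quad
\zeta_i(t_i^{-1})=0,\quad \zeta_i(x)^{-1}=\zeta_i\Big(\frac1{t_ix}\Big).
\end{equation}
With $[k]_i=(\tau_i^k-\tau_i^{-k})/(\tau_i-\tau_i^{-1})$ one has the standard identity
\begin{equation}\label{sym}
\sum_{\text{orderings of }w_1,\dots,w_k}\ \prod_{a<b}\zeta_i(w_a/w_b)=[k]_i!\,.
\end{equation}
A function of one variable applied to a finite set means the product of its values. For example, $\zeta_i(K/L)=\prod_{u\in K,\,u'\in L}\zeta_i(u/u')$.

A \emph{string} of colour $i$ with \emph{bottom} $b$ and length $k$ is the set $\{b,t_ib,\dots,t_i^{k-1}b\}$. For $j\sim i$ let $[\sigma]_{ij}$ be the string of colour $i$ with bottom $\sigma/\tau_{ij}$ and length $-a_{ij}$. Products over strings telescope, and we always telescope before evaluating. In particular,
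\begin{equation}\label{tele}
\zeta_i([\sigma]_{ij}/w)=\frac{w-\tau_{ij}\sigma}{\tau_{ij}w-\sigma}.
\end{equation}

\subsection{Vertex operators}
Let $\Phi_i(z)$ be the degenerate vertex operators, with $\Phi_{\gamma i}(z)=\Phi_i(p^\gamma z)$. All monomials are normally ordered. Put
\[
Y_i(w)=\frac{\Phi_i(qw)}{\Phi_i(w)},\qquad
A_i^{-1}(w)=\xi_i(w)\,\frac{\prod_{j\sim i}Y_j(q^{-1/2}t_j[w]_{ji})}{Y_i(w)\,Y_i(t_iw/q)}.
\]
Here $\xi_i(w)$ is a formal twist parameter times a rational function, and $\xi_{\gamma i}(w)=\xi_i(p^\gamma w)$. The rational function accounts for other operators in a correlator. The only contractions we need are
\[
\ct{A_i^{-1}(w),\Phi_i(z)}=\zeta_i(w/z)^{-1},\qquad \ct{A_i^{-1}(w),\Phi_j(z)}=1\quad(j\notin\Pi i),
\]
extended multiplicatively and trivial on the $\xi_j$. Thus
\begin{equation}\label{AY}
\ct{A_i^{-1}(w),Y_i(z)}=\frac{\zeta_i(w/z)}{\zeta_i(w/qz)},
\end{equation}
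and the contraction of two operators $A^{-1}$ is symmetric by \eqref{zeta} and \eqref{tele}. Up to rescaling of arguments, and with zero modes ordered symmetrically, these are the operators of \cite{FR,KP}. The parameters $(q,t)$ of \cite{FR} are our $(\tau,q^{1/2})$.

We call a factor $A_i^{-1}(w)$ a \emph{box}. A \emph{field with top $m$} is a formal series in the number of boxes. Each term is a finite linear combination of monomials $ma$, where $a$ is a product of boxes, and of their derivatives in the positions of the boxes. The operator product divided by the contraction of the tops is
\[
(ma)*(m'a')=\ct{a,m'}\ct{a',m}\ct{a,a'}\,mm'aa'.
\]
It is commutative and associative.

\subsection{The lattice}
A \emph{site} is a pair $x=(i,n)$ with $(-1)^n=\epsilon_i$. For $X=\Phi,Y,A,\xi$ write $X_x(u)=X_i(q^{-n/2}zu)$. From now on $z$ is fixed and all other variables are close to $\tau^\Z$. A function is \emph{regular} if, for some $r>0$, it is holomorphic whenever each variable lies in one of the discs $|u/\tau^k-1|<r$. We write $\doteq$ for equality up to an invertible regular function.

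By genericity, $\ct{A_x^{-1}(u),\Phi_y(u')}\doteq1$ for $y\ne x$. Hence only the factors $\Phi_x$ of a monomial $m$ produce zeros and poles of $\ct{A_x^{-1}(u),m}$. For example, $\ct{A_x^{-1}(u),Y_x(u')}\doteq\zeta_i(u/u')$.

We evaluate fields by taking for $\Phi_x$ and $\xi_x$ arbitrary regular functions, with $\Phi_x$ invertible. An identity valid for all such choices is an identity of normally ordered operators. All statements are understood for each fixed number of boxes.

The symbol $\oint$ includes the factor $1/2\pi\sqrt{-1}$. Unless stated otherwise, it denotes integration over small circles of equal relative radius around all points of $\tau^\Z$, with the free variables closer to $\tau^\Z$ than these circles. Only finitely many circles will ever contribute.

\section{The module $U$}\label{S3}

\subsection{Shuffle model}
We use a local version of the shuffle construction of simple modules, see \cite{Neg}. Fix a finite collection of parameters $W=(W_i)_{i\in\Gamma}$ near $\tau^\Z$. Let $V=(V_i)_{i\in\Gamma}$ be a finite collection of variables, $v_i=|V_i|$, and
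\[
N_i=W_i\cup\bigcup_{j\sim i}[V_j]_{ij}.
\]
Put $K_{ii}(\sigma,\sigma')=\zeta_i(\sigma/\sigma')$, put $K_{ij}(\sigma,\sigma')=\epsilon_i(\sigma-\tau_{ij}\sigma')$ for $i\sim j$, and put $K_{ij}=1$ otherwise. By \eqref{tele},
\begin{equation}\label{ratio}
K_{ij}(w,\sigma)/K_{ji}(\sigma,w)=\zeta_i([\sigma]_{ij}/w)\qquad(i\sim j).
\end{equation}
A \emph{word} with colours $i_1,\dots,i_l$ and regular coefficient $g$ is the function
\[
Z(V)=\mathrm{Sym}\Big[g(\sigma_1,\dots,\sigma_l)\prod_{a<b}K_{i_ai_b}(\sigma_a,\sigma_b)\Big],
\]
where $\mathrm{Sym}$ is the sum over all colour-preserving bijections from the letters $\sigma_a$ to $V$. A word is regular, since its simple poles on the diagonals cancel by symmetry. Let $\cS=\bigoplus_v\cS_v$ be the span of all words. Its elements satisfy the wheel condition
\begin{equation}\label{wheel}
Z(V)=0\quad\text{if }\sigma\in V_j\text{ and }[\sigma]_{ij}\cup\{\tau_{ij}\sigma\}\subset V_i .
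\end{equation}
Indeed, in a nonzero term the points $\sigma$, $\tau_{ij}\sigma$, $\tau_{ij}\sigma/t_i,\dots,\sigma/\tau_{ij}$, $\sigma$ would have to occur from left to right, which is impossible.

For regular $\varphi$, let $f_i[\varphi]$ add a letter $\sigma$ of colour $i$ on the left and multiply the coefficient by $\varphi(\sigma)$. With $P_i(w)=\prod_{j\sim i}K_{ij}(w,V_j)$, put
\begin{equation}\label{e}
(e_i[\varphi]Z)(V)=\oint\frac{\varphi(w)\,dw}{(\tau_i^{-1}-\tau_i)w}\,\frac{\zeta_i(N_i/w)}{\zeta_i(V_i/w)P_i(w)}\,Z(V\cup w),
\end{equation}
where $w$ is adjoined to $V_i$. If $Z$ is a word, then $w$ takes the place of one letter. Integration deletes this letter and produces a new regular coefficient, so $e_i[\varphi]$ preserves $\cS$. A letter to the left of $w$ contributes a factor which, by \eqref{ratio}, cancels its contribution to the kernel in \eqref{e}. Therefore
\begin{equation}\label{comm}
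\big[e_i[\varphi],f_j[\varphi']\big]=\delta_{ij}\oint\frac{\varphi(w)\varphi'(w)\,dw}{(\tau_i^{-1}-\tau_i)w}\,\frac{\zeta_i(N_i/w)\,\zeta_i(w/V_i)}{\zeta_i(V_i/w)}.
\end{equation}

The \emph{components} of $Z\in\cS_v$ are the numbers $e_{i_1}[\varphi_1]\cdots e_{i_l}[\varphi_l]Z$ with $l=\sum v_i$.

\begin{Def}
The space $U$ is the quotient of $\cS$ by the elements whose components all vanish.
\end{Def}

A component is a nested integral of $\varphi_1\cdots\varphi_lZ$ against a rational function. It thus depends on finitely many Taylor coefficients of this product at finitely many points. It follows that each $U_v$ is finite-dimensional and that multiplication by regular symmetric functions of $V$ descends to $U$. The $e_i[\varphi]$ descend by definition, and the $f_i[\varphi]$ descend by \eqref{comm} and induction on $\sum v_i$. These operators are the modes of the Drinfeld currents, and $U$ is the simple module whose Drinfeld polynomials have roots $W_i$.

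Write $e_i=e_i[1]$ and $f_i=f_i[1]$. On $U_v$ we have $[e_i,f_i]=[h_i]_i$, where $h_i=|N_i|-2v_i$. Let $e_i^{(k)}[\varphi]$ be the $k$-fold iterate of \eqref{e} with a function $\varphi$ of $k$ variables inserted, divided by $[k]_i!$. If $\varphi$ takes values in $\cS$ or $U$, then $e_i^{(k)}[\varphi]$ is the vector obtained by inserting it in place of $\varphi Z$. Finally,
\begin{equation}\label{braid}
\s_i|_{U_v}=\sum_{a}(-\tau_i)^{-a}\,e_i^{(a)}f_i^{(a+h_i)}
\end{equation}
is Lusztig's braid operator \cite{L} in a convenient normalization.

\subsection{Restriction to a vertex}
Fix $i$, and let $W$ and the $V_j$ with $j\ne i$ be generic. Then $N=N_i$ is a union of strings in generic relative position, each point of $W_i$ being a string of length one. Call $J\subset N$ \emph{low} if it meets each string in an initial segment, possibly empty. For low $J$ put
\[
Z^\flat(J)=Z|_{V_i=J}\big/P_i(J).
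\]
In these terms we get operators of Ginzburg--Vasserot type \cite{GV}.

\begin{Lem}\label{flat}
For symmetric $\varphi$, with sums over sets $K$ of size $k$,
\begin{align*}
(f_i^{(k)}Z)^\flat(J)&=\sum_{K\subset J}\zeta_i\big(K/(J\sm K)\big)\,Z^\flat(J\sm K),\\
(e_i^{(k)}[\varphi]Z)^\flat(J)&=\sum_{K\subset N\sm J}\varphi(K)\,\zeta_i\big((N\sm(J\cup K))/K\big)\,Z^\flat(J\cup K).
\end{align*}
Only low sets contribute on the right. If $Z^\flat(J)$ vanishes identically for all low $J$ of size $v_i$, then $Z=0$ in $U$.
\end{Lem}

\begin{proof}
Terms with sets that are not low contain $\zeta_i(t_i^{-1})=0$. By \eqref{sym} it suffices to take $k=1$. The first formula is then the definition.

For the second, the kernel in \eqref{e} becomes $\zeta_i((N\sm J)/w)/P_i(w)$. A zero $\tau_{ij}\sigma$ of $P_i$ is cancelled by the numerator if $[\sigma]_{ij}\not\subset J$, and by \eqref{wheel} otherwise. The residues in $N\sm J$ give the formula.

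The condition $Z^\flat=0$ is preserved by $e_i[\varphi]$ because of this formula. It is preserved by $e_j[\varphi]$ for $j\neq i$, since a low set stays low when a string is added to $N$. For $v=0$ it says that $Z=0$. So all components of $Z$ vanish.
\end{proof}

\section{Degenerate fields and currents}\label{S4}

\subsection{The recursion}
A \emph{height function} is a bounded family $\n=(n_i)$ such that each $(i,n_i)$ is a site and $|n_i-n_j|=1$ for $i\sim j$. A vertex $i$ is a \emph{source} if $n_j>n_i$ for all $j\sim i$. The \emph{step} at a source $i$ replaces $n_i$ by $n_i+2$ and gives a height function $\n'$. For such a step we write $x=(i,n_i)$, and $V^0$ denotes $V$ with $V_i$ removed. Define
\[
m_\n(V)=\prod_i\frac{\Phi_{i,n_i-2}(t_iW_i)}{Y_{i,n_i}(t_iV_i)}\prod_{j\sim i,\ n_j>n_i}Y_{i,n_i}(t_i[V_j]_{ij}).
\]
For a step at $i$ and a set $J$ of variables of colour $i$, the definitions give
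\begin{equation}\label{mono}
\begin{aligned}
m_\n(V)&=Y_x(t_iN_i)\,Y_x(t_iV_i)^{-1}\,m_{\n'}(V^0),\\
\xi_x(J)\,m_{\n'}(V^0\cup J)&=Y_x(J)A_x^{-1}(J)\,m_{\n'}(V^0).
\end{aligned}
\end{equation}

A monomial $m^\circ$ is \emph{inert} for $\n$ if it involves only the $\xi$'s and the $\Phi_{j,n}$ with $n<n_j$. We consider monomials $m=m^\circ m_\n(V)$, with $V$ as part of the data. By \eqref{mono}, $mA_x^{-1}(J)$ is such a monomial for $\n'$ and $V^0\cup J$. Put
\[
c(J,m)=\ct{A_x^{-1}(J),m/Y_x(J)}\prod_{\{u,u'\}\subset J}\eta(u,u'),
\]
where the product is over unordered pairs and
\[
\eta(u,u')=\ct{A_x^{-1}(u),Y_x(u')}\ct{A_x^{-1}(u'),Y_x(u)}\ct{A_x^{-1}(u),A_x^{-1}(u')}.
\]
By \eqref{zeta} and \eqref{AY} we have $\eta\doteq1$, and $\eta=1$ if $\Pi$ is trivial.

\begin{Def}
The field $\chi_\n[m]$ with top $m$ equals $m$ if $V=\varnothing$. In general it is given, for any source $i$, by
\begin{equation}\label{rec}
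\chi_\n[m]=\sum_{J\subset M}c(J,m)\,\chi_{\n'}[mA_x^{-1}(J)],\qquad M=t_i(N_i\sm W_i).
\end{equation}
\end{Def}

This is the iWeyl reflection of \cite{Nek,KP}, applied in order of height to a monomial that need not be dominant. Height functions are used in a similar way for truncated $q$-characters in \cite{HL}. Note that
\begin{equation}\label{near}
c(J,m)\doteq\zeta_i\big(J/(M\sm J)\big)\,\zeta_i(V_i/J),
\end{equation}
and that the omitted factor is a regular function of $(J,V)$, symmetric in $J$ and in each $V_j$.

\begin{Prop}\label{reg}
The field $\chi_\n[m]$ is well defined, and
\[
\chi_\n[m]\prod_{j\sim k,\ n_j<n_k}K_{jk}(V_j,V_k)\ \in\ \cS .
\]
The coefficients of the words are regular also in $W$ and in the arguments of $m^\circ$.
\end{Prop}

\begin{proof}
A term of \eqref{rec} with $J\neq\varnothing$ uses at least one box. The term $J=\varnothing$ removes $V_i$, and finitely many steps remove all of $V$. We argue by induction on the number of boxes and then on the number of these steps.

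By induction, the poles of $\chi_{\n'}$ in the variables of colour $i$ lie at the bottoms of the strings $[V_j]_{ij}$. For generic $V$ these points are not in $M$, so \eqref{rec} makes sense. Two sources are never adjacent, and the two steps give the same double sum in either order. Hence the order of the steps is immaterial.

Drop the index $i$ from $\zeta_i,\tau_i,t_i$. Take one word occurring for $\n'$. Absorb into its coefficient $g$ the factor omitted in \eqref{near}, and also the dependence on the inert arguments, which we may assume symmetric. Let $w_1,\dots,w_k$ be the letters of colour $i$, from left to right. Let $M_a$ be the part of $M$ that comes from letters to the left of $w_a$.

The kernels not involving $i$ are the same for $\n$ and $\n'$, so we omit them, together with the symmetrization over the other colours. By \eqref{ratio} and \eqref{near}, the contribution of our word to \eqref{rec} is
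\[
\sum_{\text{distinct }w_1,\dots,w_k\in M}g\,\prod_a
\zeta\big(w_a/(M\sm\{w_1,\dots,w_a\})\big)\,\zeta\big(w_a/(M\sm M_a)\big)^{-1}\zeta(V_i/w_a).
\]
A term vanishes unless each $w_a$ is the highest point of a string of $M_a\sm\{w_1,\dots,w_{a-1}\}$. Indeed, at the first $a$ for which this fails, either the first factor contains $\zeta(t^{-1})$ or the second factor is zero. The sum is therefore equal to
\[
\oint\prod_a\frac{dw_a}{(\tau-\tau^{-1})w_a}\ g\,\prod_a\zeta(w_a/M_a)\,\zeta(V_i/w_a)\prod_{a<b}\zeta(w_b/w_a)^{-1}.
\]
Here the contours are tiny nested circles around the points of $t^\Z M$, with $w_1$ innermost.

Now enlarge the contours, in the order $w_k,\dots,w_1$, to nested circles of fixed radii around $\tau^\Z$. The only poles crossed are $w_b=\sigma\in V_i$. At such a pole $\zeta(w_b/w_a)^{-1}$ cancels $\zeta(\sigma/w_a)$ for all $a<b$. The residue contributes $\zeta(\sigma/M_b)\,\zeta(V_i'/\sigma)$, where $V_i'$ is the set of variables of $V_i$ not yet used. The integrals over the large circles give a regular function.

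Multiply by $\prod_{j\sim i}K_{ij}(V_i,V_j)$ and apply \eqref{ratio}. We obtain exactly the kernels of a word in which $\sigma$ stands in the place of $w_b$, the integrated letters are deleted, and the unused variables of $V_i$ stand on the far left. The kernels among the unused variables can be inserted by \eqref{sym}. So the result lies in $\cS$.
\end{proof}

\begin{Def}
Let $Z_\n\in\cS$ be the element of Proposition~\ref{reg} for $m=m_\n(V)$. The field $F_\n(z)$ is the sum, over all $v$, of the classes of $Z_\n$ in $U_v$.
\end{Def}

The highest component of $F_\n$ is the degenerate vertex operator $\prod_i\Phi_{i,n_i-2}(t_iW_i)$.

\subsection{The currents}
Each term of \eqref{rec} for a product of two monomials is the $*$-product of the corresponding terms for the factors. By induction, for monomials in independent variables,
\begin{equation}\label{fact}
\chi_\n[mm']=\chi_\n[m]*\chi_\n[m'].
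\end{equation}
For a step at $i$ define, with $W=\varnothing$ and $V=V_i=\{w\}$,
\[
T_x(w)=Y_x(w)+\chi_{\n'}[Y_x(w)A_x^{-1}(w)].
\]
This does not depend on $\n$, since boxes appear only at sites reached from $x$ by ascending paths. By homogeneity $T_x(w)=T_i(q^{-n_i/2}zw)$ for a single field $T_i$.

\begin{Lem}\label{G}
Let $m^\circ$ be inert for $\n$, and put
\[
G(w_1,\dots,w_l)=T_x(w_1)*\dots*T_x(w_l)*\chi_{\n'}[m^\circ m_{\n'}(V^0)].
\]
If $I\subset N_i$ has $l$ elements and $N_i\sm I$ is low, then $G(t_iI)$ is the value of $\chi_\n[m^\circ m_\n(V)]$ at $V_i=N_i\sm I$.
\end{Lem}

\begin{proof}
Let $m=Y_x(w)m^\circ m_{\n'}(V^0)$. By \eqref{fact},
\begin{equation}\label{star}
G(w)=\sum_{K\subset w}c(K,m)\,\chi_{\n'}[mA_x^{-1}(K)],\quad
c(K,m)\doteq\zeta_i\big(K/(w\sm K)\big)\zeta_i(W_i/K).
\end{equation}
At $w=t_iI$ we have $m=m^\circ m_\n(V)$ by \eqref{mono}. A nonzero term of \eqref{star} has $K\cap t_iW_i=\varnothing$. In a nonzero term of \eqref{rec}, the set $J$ consists of final segments of strings and $\zeta_i(V_i/J)\ne0$, so that $J\subset t_iI$. The two sums thus have the same terms.
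\end{proof}

\begin{Prop}\label{screen}
For all $i$ and $j$, the field $T_j$ can be obtained from the fields $Y_i(1+A_i^{-1})$ and $Y_k^{\pm1}$, $k\ne i$, by taking products, linear combinations and specializations of arguments.
\end{Prop}

\begin{proof}
Call such fields good. We show, by the same induction as before, that $T_i$ is good and that $\chi_\n[m^\circ m_\n(V)]$ is good when $W=V_i=\varnothing$ and $m^\circ$ is a monomial in the $Y_k$, $k\neq i$. The second claim covers $T_j$ for $j\neq i$.

For the second claim, a step at $k\ne i$ preserves the hypotheses. A step at $i$ is handled by Lemma~\ref{G} with $I=N_i$.

For the first claim, choose $\n$ so that all neighbours of $i$ are sources of $\n'$, and take the steps at these neighbours. The term with no new boxes gives $Y_xA_x^{-1}$. Every other term has more boxes, and has $\tau_{ij}w\in V_j$ for some $j\sim i$. In that case $V_i=\{w\}$ is the bottom of a string of $N_i$. Since $i$ is again a source, Lemma~\ref{G} expresses this term through $T_i$ and fields with $V_i=\varnothing$.
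\end{proof}

The generating fields in Proposition~\ref{screen} commute with the screening charges attached to the vertex $i$ \cite{FR,KP}. Hence the $T_j$ are currents of the deformed $W$-algebra, completed in the twist parameters. In simply laced type they are the fundamental $qq$-characters \cite{Nek,KP}. For other types compare \cite{FR,As}.

\section{Normal ordering in rank one}\label{S5}

In this section we fix $i$ and drop it from the notation. The set $N$ is a union of strings in generic relative position.

\subsection{The normally ordered product}
For a function $H$ of $k$ variables put
\begin{equation}\label{no}
\no{H}(\kappa_1,\dots,\kappa_k)=\oint H(w)\prod_a\frac{dw_a}{w_a-t\kappa_a}\prod_{a<b}\frac{\zeta(t\kappa_b/w_a)}{\zeta(w_b/w_a)},
\end{equation}
where the circles are nested with $w_1$ outermost. For $k=1$ this subtracts the polar part of $H$ and evaluates at $t\kappa$. In general it is a form of the projection onto half-currents of \cite{EKP}. For symmetric functions $\varphi$ and $\beta$ write
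\[
(\varphi\star\beta)(w)=\sum_{K\sqcup L=w}\zeta(L/K)\,\varphi(K)\,\beta(L).
\]

\begin{Lem}\label{proj}
\textup{(i)} If $H$ is regular, then $\no H(\kappa)=H(t\kappa)$.

\textup{(ii)} Let $\varphi$ be regular. Let $\beta$ be a rational function of at least one variable, with poles only at $w_a\in N$, which vanishes as any variable tends to $\infty$. Then $\no{\varphi\star\beta}=0$.
\end{Lem}

\begin{proof}
(i) Integrate over $w_k,\dots,w_1$. Each time the only pole is $w_a=t\kappa_a$.

(ii) In the term $(K,L)$, let $w_a$ be the outermost variable in $L$. For $b<a$, the factor $\zeta(w_a/w_b)$ of this term cancels the one in \eqref{no}. So the integrand is rational in $w_a$, has all its poles inside the contour, and is $O(w_a^{-2})$ at infinity.
\end{proof}

\subsection{The interpolation formula}
For a symmetric function $G$ put $\widehat G=G\prod_{a}\prod_b(w_a-b)$, where $b$ runs over the bottoms of the strings of $N$. We call $G$ \emph{admissible} if $\widehat G$ is regular and vanishes whenever its arguments include $b,tb,\dots,t^{r}b$, where $r$ is the length of the string with bottom $b$. For low $J$ define a function of the remaining variables by
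\[
G_J(w)=\lim_{w'\to J}\frac{G(w,w')}{\zeta(N/w')\,\zeta(w'/w)}.
\]
It is zero if $G$ has fewer than $|J|$ variables. Let $\s(J',J)$ be the matrix elements of \eqref{braid} between low sets, computed by Lemma~\ref{flat}.

\begin{Prop}\label{interp}
Let $G$ be admissible. Then each $\no{G_J}$ is symmetric, and for low $N\sm I$ we have
\[
G(tI)=\sum_{K\sqcup L=I}\zeta(L/K)\sum_{|J|=|L|}\s(N\sm L,J)\ \no{G_J}(K).
\]
The sums are over low $N\sm L$ and low $J$.
\end{Prop}

\begin{proof}
\emph{Step 1.} Let $\varphi$ be regular and $\beta$ admissible. The poles of $\varphi\star\beta$ on the diagonals cancel by symmetry. Set some arguments of $\widehat{\varphi\star\beta}$ equal to $b,tb,\dots,t^kb$. A term survives only if all of them lie in $L$. The point $b$ must do so because of the factor $w-b$, and $u\in L$, $tu\in K$ gives $\zeta(t^{-1})=0$. Hence $\varphi\star\beta$ is admissible, and $(\varphi\star\beta)_J=\varphi\star\beta_J$.

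\emph{Step 2.} For low $J$ of size $l$, define a function of $l$ variables by
\[
\beta^J(w)=\zeta\big((N\sm J)/J\big)\sum_{K\sqcup L=w}(-\tau)^{-|K|}\zeta(L/K)\,\zeta(J/L).
\]
If $J$ contains $k_b$ points of the string with bottom $b$, then
\begin{equation}\label{next}
\zeta(J/u)=\tau^{-l}\prod_b\frac{u-t^{k_b}b}{u-b}.
\end{equation}
So $\zeta(J/L)$ is admissible in $L$, and $\beta^J$ is admissible by Step 1. For $|J'|=l$ only $L=w$ contributes to $(\beta^J)_{J'}$, and
\[
(\beta^J)_{J'}=\zeta\big((N\sm J)/J\big)\big/\zeta\big((N\sm J)/J'\big)=\delta_{JJ'}.
\]
As $w_1\to\infty$, consider a term with $w_1\in L$ and $|K|=k$, together with the term in which $w_1$ is moved to $K$. Up to a common factor they tend to $(-\tau)^{-k}\tau^{k-l}$ and $(-\tau)^{-k-1}\tau^{k+1-l}$, so they cancel. Thus $\beta^J$ vanishes at infinity in each variable.

\emph{Step 3.} By \eqref{next}, $G_J(w)$ is a nonzero constant times $\widehat G(w,J)/\prod_{a,b}(w_a-t^{k_b}b)$. If $J$ contains a whole string, admissibility removes the corresponding pole. It follows that $G_J$ is regular when $G_{J'}=0$ for all larger $J'$.

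Take the sets $J$ of maximal size with $G_J\ne0$ and subtract $G_J\star\beta^J$ from $G$. By Steps 1 and 2 this lowers the maximal size. Repeating, we get
\[
G=\sum_J\varphi_J\star\beta^J
\]
with regular symmetric $\varphi_J$. For $|J'|>|J|$ the function $(\beta^{J'})_J$ satisfies the hypotheses of Lemma~\ref{proj}(ii). Hence $\no{G_J}(\kappa)=\varphi_J(t\kappa)$.

\emph{Step 4.} Evaluate this expansion at $tI$. It remains to show that $\beta^J(tL)=\s(N\sm L,J)$. We have
\[
\beta^J(tL)=\zeta\big((N\sm J)/J\big)\sum_{B\subset L}(-\tau)^{-|L\sm B|}\zeta\big(B/(L\sm B)\big)\,\zeta(J/tB).
\]
A nonzero term has $C=N\sm B$ low and $J\subset C$. Then $\zeta(J/tB)=\zeta(B/J)^{-1}$, and the term equals
\[
(-\tau)^{-|L\sm B|}\ \zeta\big(B/(L\sm B)\big)\ \zeta\big((C\sm J)/J\big).
\]
The last factor is the matrix element of a divided power of $f$ from $J$ to $C$. The middle factor is that of $e^{(|L\sm B|)}$ from $C$ to $N\sm L$. Summing over $C$ gives \eqref{braid}.
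\end{proof}

\section{The quantum $q$-oper equation}\label{S6}

\subsection{The main theorem}
Consider a step $\n\to\n'$ at $i$. We normalize the product of $k$ currents with $F_{\n'}$ as follows:
\[
(T_i^kF_{\n'})(w)=\prod_{a=1}^k\zeta_i(V_i/qw_a)^{-1}\ T_x(w_1)*\dots*T_x(w_k)*Z_{\n'}(V).
\]
For $w$ on the contours of \eqref{no}, each monomial of the currents multiplies the boxes of $Z_{\n'}$ by regular functions, and multiplies the result by a regular symmetric function of $V$. Since the $\xi_y$ are arbitrary, the product lies in $\cS$ and its class depends only on $F_{\n'}$. Put
\[
D_i(V)=\xi_x(V_i)\ c\big(V_i,Y_x(V_i)m_{\n'}(V^0)\big)\big/\zeta_i(W_i/V_i).
\]
This function is regular by \eqref{star}. It equals $\xi_x(V_i)$ when $\Pi$ is trivial.

\begin{Thm}\label{main}
For every step $\n\to\n'$ at a vertex $i$ we have
\begin{equation}\label{step}
F_\n=\cA_iF_{\n'}:=\sum_{k\ge0}e_i^{(k)}\big[\s_iD_i\,\no{T_i^kF_{\n'}}\big].
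\end{equation}
Consequently $F=F_{\n+2}$ satisfies the quantum $q$-oper equation
\begin{equation}\label{oper}
F(qz)=\Big(\prod_{i\in\Gamma}\cA_i\Big)F(z),
\end{equation}
where $n_i$ is nondecreasing from left to right.
\end{Thm}

\begin{proof}
The components of both sides of \eqref{step} are continuous in $W$, so we may take $W$ generic. By Lemma~\ref{flat} it suffices to compare the two sides at $V_i=N_i\sm I$ low, with the other $V_j$ generic. Let $G$ be as in Lemma~\ref{G}, with $m^\circ=1$ and $l=|I|$. Let $R$ be the product of those factors $K_{jk}$ in Proposition~\ref{reg} which do not involve $i$. Since $i$ is a source of $\n$, Lemma~\ref{G} gives
\begin{equation}\label{lhs}
Z_\n^\flat(N_i\sm I)=R\,G(t_iI).
\end{equation}

The function $G$ is admissible. Indeed, by \eqref{star} and Proposition~\ref{reg} it has at most simple poles at the bottoms of the strings of $N_i$, and the poles on the diagonals cancel by symmetry. If the arguments of $\widehat G$ include $b,t_ib,\dots,t_i^kb$, then as in Step 1 above a term of \eqref{star} survives only when all of them lie in $K$. When $k$ is the length of the string, this term also vanishes: by \eqref{wheel} for a string $[\sigma]_{ij}$, and because of $\zeta_i(W_i/K)$ for a point of $W_i$.

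We now compute $G_J$ from $G(w,w')=T_x(w_1)*\dots*T_x(w_k)*G(w')$. By the same argument, only the term $K=w'$ of $G(w')$ survives in the limit. By \eqref{mono} this term is
\[
D_i\ \zeta_i(W_i/w')\ \chi_{\n'}[m_{\n'}(V^0\cup w')].
\]
By \eqref{ratio}, dividing it by $\zeta_i(N_i/w')$ and setting $w'=J$ gives $R^{-1}(D_iZ_{\n'})^\flat(J)$.

The top of $G(w')$ differs from that of $Z_{\n'}$ by the boxes $A_x^{-1}(w')$. So the two normalizations of the product with the currents differ by
\[
\ct{A_x^{-1}(w'),Y_x(w)}=\zeta_i(w'/w)/\zeta_i(w'/qw).
\]
The numerator cancels against the definition of $G_J$. Therefore
\begin{equation}\label{rhs}
\big(D_i\,(T_i^kF_{\n'})(w)\big)^\flat(J)=R\,G_J(w).
\end{equation}
By \eqref{lhs}, \eqref{rhs} and Lemma~\ref{flat}, equation \eqref{step} is Proposition~\ref{interp}.

One step at each vertex, in order of height, leads from $\n$ to $\n+2$. Since $F_\n(z)=F_{\n+2}(qz)$, this gives \eqref{oper}. For infinite $\Gamma$, a step with $V_i=N_i=\varnothing$ changes nothing, so each weight component involves only finitely many factors.
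\end{proof}

\subsection{Examples}
Take constant $\xi_i$, let $W=W_1=\{1\}$, and put $\Phi(z)=\Phi_1(tz)$.

\subsubsection{Quantum $(SL(2),q)$-oper}
Here $F=(\Phi(z),\Phi(z/q))$ and $T_1=Y_1(1+A_1^{-1})$. The nontrivial row of \eqref{oper} is
\[
\Phi(qz)+\tau^{-1}\xi_1\Phi(z/q)=\oint\frac{dw}{w-t}\,T_1(zw)*\Phi(z).
\]
The two terms on the left are the residues at $w=t$ and $w=1$. This is the quantum TQ equation, compare \cite{JL}.

\subsubsection{Quantum $(SL(3),q)$-oper}
For $\n=(0,1)$ one finds $F=(\Phi(z),\Phi(z/q),\xi_1\Phi(z/q^2))$, and \eqref{oper} reduces to
\begin{multline*}
\Phi(qz)-\oint\frac{dw}{w-t}\,T_1(zw)*\Phi(z)
+\frac{\xi_1}{\tau}\oint\frac{dw}{w-\tau}\,T_2(q^{-1/2}zw)*\Phi(z/q)\\
-\frac{\xi_1^2\xi_2}{\tau^2}\,\Phi(z/q^2)=0 .
\end{multline*}

\section{The critical level}\label{S7}

\subsection{The classical limit}
Take $W\subset\tau^\Z$ and $\tau=e^\varepsilon$, and write each lattice variable as $e^{\varepsilon a}$. Divide $K_{ij}$ by $\varepsilon$ for $i\sim j$, which only rescales each $\cS_v$. In the components, let the $\varphi$'s be fixed polynomials in $a$. Let $\Phi_i$ and $\xi_i$ be holomorphic near the points $q^{\Z/2}z$, with $\Phi_i$ nonzero there.

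\begin{Thm}\label{limit}
As $\varepsilon\to0$, the currents $T_i$ and the components of $F$ have limits $\bar T_i$ and $\bar F$. The vector $\bar F$ takes values in an integrable $\g$-module, completed by weight, and
\begin{equation}\label{cl}
\bar F(qz)=\prod_{i\in\Gamma}\Big(e^{\bar T_i(q^{-n_i/2}z)\,e_i}\ s_i\ \xi_i(q^{-n_i/2}z)^{v_i}\Big)\bar F(z).
\end{equation}
\end{Thm}

\begin{proof}
In the variables $a$ the lattice is $\Z$, and the circles around it can be kept fixed. The functions $\zeta_i(e^{\varepsilon a})$ and $K_{ij}/\varepsilon$, and the forms in \eqref{e} and \eqref{no}, extend to $\varepsilon=0$. There $\zeta_i=(a+2d_i)/a$, the contractions $\ct{A_x^{-1},\Phi_y}$ with $y\neq x$ equal $1$, and $\Phi_x$, $\xi_x$ are constant in $a$.

The proof of Proposition~\ref{reg} expresses the coefficients of the words by integrals of these functions over fixed circles. So all components are holomorphic in $\varepsilon$ near $0$, and Section~\ref{S3} and equation \eqref{step} remain valid at $\varepsilon=0$.

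At $\varepsilon=0$, relation \eqref{comm} reads $[e_i,f_j]=\delta_{ij}h_i$. The $e_i$ lower $v_i$, and $U_v=0$ for $v_i>|N_i|$ by Lemma~\ref{flat}. Thus $e_i$ and $f_i$ are locally nilpotent and define an integrable module. The operator $\s_i$ becomes the standard lift $s_i$ of the simple reflection, and $D_i$ becomes $\xi_x^{v_i}$.

Finally, $T_i^kF_{\n'}$ becomes a rational function of $a_1,\dots,a_k$. As $a_1\to\infty$ all contractions with the first current tend to $1$, so this function tends to $\bar T_i\cdot T_i^{k-1}F_{\n'}$. The outermost integral in \eqref{no} surrounds all finite poles and picks out this value. By induction $\no{T_i^kF_{\n'}}=\bar T_i^k\bar F_{\n'}$, and the sum over $k$ is the exponential.
\end{proof}

By Proposition~\ref{screen} and \eqref{sym}, for each $i$ the limit $\bar T_j$ is a series in $Y_i(1+A_i^{-1})$ and the $Y_k^{\pm1}$, $k\ne i$. Its only dominant monomial is $Y_j$, because a box of maximal height leaves an uncancelled factor $Y^{-1}$. In finite type these properties characterize the fundamental $q$-characters \cite{FM}, or their folded versions \cite{FHR} when $\g$ is not simply laced. So, for $\xi_i=1$, equation \eqref{cl} is the Drinfeld--Sokolov form of the Miura $q$-oper with Cartan coordinates $Y_i$ \cite{FL,Z}. General $\xi_i$ can be absorbed by rescaling the $Y_x$.

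\subsection{Vertex functions}
Let $\g$ be simply laced. Consider a Nakajima variety of the quiver $\Gamma/\Pi$ and an isolated torus fixed point in it. Let $\ct f$ be the vertex function with descendant $f$ at this point, divided by the one with $f=1$. The loop rotation parameter is $t$.

In finite type these functions are conformal blocks of the deformed $W$-algebra \cite{AFO}. The Chern roots $x_{i,a}$ are the positions of the screening currents. Up to a scalar factor and a shift of the K\"ahler parameters, inserting $\Phi_i(z)$ amounts to inserting $\prod_a(z-x_{i,a})$. We make this substitution, and take for the formal twist parameters the K\"ahler parameters.

We use the following known fact \cite{PSZ,KPSZ,AO}. For a symmetric Laurent polynomial $f$, the series $\ct f$ converges coefficientwise, as $t\to1$, to the value of $f$ at the corresponding solution $(s_{i,a})$ of the Bethe equations.

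\begin{Cor}\label{block}
For generic $z$, the block $\Psi(z)=\ct{F(z)}$ satisfies
\[
\Psi(qz)=\Big\langle\Big(\prod_i\cA_i\Big)F(z)\Big\rangle .
\]
As $t\to1$ it converges to a flat section of the $q$-oper \eqref{cl} built from the Baxter polynomials $\Phi_i(z)=Q_i^+(z)=\prod_a(z-s_{i,a})$.
\end{Cor}

\begin{proof}
Equation \eqref{oper} holds for each term of the vertex function. Each coefficient of $\ct f$ is a finite combination of values of $f$ at points that tend to the Chern roots of the fixed point, with weights having poles of bounded order at $t=1$. By Taylor approximation, the quoted fact extends to symmetric $f$ that are holomorphic near these roots and near $\varepsilon=0$. The components of $F$ are such functions, so Theorem~\ref{limit} applies.
\end{proof}

\section{Quantum toroidal $q$-opers}\label{S8}

Let $\Gamma=\Z$ be the diagram $A_\infty$ and let $\Pi=\Z$, so that $\Phi_i(z)=\Phi_0(p^iz)$. Then $T_i(w)=T_0(p^iw)$, and $T_0$ is the $qq$-character of the Jordan quiver.

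For $W=W_0=\{1\}$ the module $U$ is the Fock module. It has a basis indexed by partitions, and $f_i$ adds a cell of colour $i$. The cell $(a,b)$, with $a,b\ge0$, has colour $a-b$. Functions of $V$ act on a partition by evaluation at the points $\tau^{-a-b}$ attached to its cells. Write $F^\mu$ for the coordinates of $F$ in this basis. Since $e_i^2=f_i^2=0$, Theorem~\ref{main} takes the following form.

\begin{Thm}
Let $\n\to\n'$ be a step at $i$. If $\nu$ is obtained from $\mu$ by adding a cell $(a,b)$ of colour $i$, then
\begin{align*}
F_\n^\nu&=D_i(\mu)\,F_{\n'}^\mu,\\
F_\n^\mu&=D_i(\mu)\oint\frac{dw}{w-\tau^{2-a-b}}\,(T_iF^\mu_{\n'})(w)-\tau^{-1}D_i(\nu)\,F_{\n'}^\nu .
\end{align*}
If no cell of colour $i$ can be added to $\mu$ or removed from it, then $F_\n^\mu=D_i(\mu)F_{\n'}^\mu$. For $n_i\in\{0,1\}$ with $n_i\equiv i \pmod 2$, the steps at all even vertices followed by those at all odd vertices give the toroidal equation \eqref{oper}.
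\end{Thm}

For the ADHM moduli space with framing polynomial $\Lambda$, take $\xi_0(w)=\mathfrak z\,\Lambda(w)/\Lambda(w/q)$. Put $t_1=q^{-1/2}p$ and $t_2=q^{-1/2}p^{-1}$, so that $q=(t_1t_2)^{-1}$ as in \cite{KZ}. At $t=1$ and $\Phi_0=Q$, the condition $A_0^{-1}(s)=-1$ at the roots $s$ of $Q$ reads
\[
\frac{\Lambda(s)}{\Lambda(t_1t_2s)}\,\frac{Q(s/t_1)\,Q(s/t_2)\,Q(t_1t_2s)}{Q(t_1s)\,Q(t_2s)\,Q(s/t_1t_2)}=-\mathfrak z^{-1}.
\]
These are the Bethe equations of the $1$-toroidal $q$-opers of \cite{KZ}, with twist $\mathfrak z^{-1}$. By Corollary~\ref{block}, the ADHM vertex function with the insertion $F(z)$ satisfies the equations above, and converges to a flat section of the $q$-oper \eqref{cl} built from the corresponding Bethe solution. Taking $\Pi=r\Z$ gives the same statements for the cyclic quiver with $r$ vertices.

\end{document}
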